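# Full Surplus or Hardness: Classifying Stackelberg Pricing Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a Stackelberg pricing game, a leader sets prices for some items, and a follower then buys a cheapest feasible set of items. Grüne, Henke, Rotenberg, and Wulf showed that these games are $\Sigma^p_2$-complete for a large class of NP-complete follower problems. They asked whether NP-completeness can be proved in a unified way when the follower's problem is in P.

We answer this question with two exact classifications. Both rest on a single obstruction, which we call a conflict between two items. Without a conflict, the leader can always collect the entire surplus. With one, pricing is hard.

First, we consider every minimization problem in P that is closed under disjoint unions and under adding an outside option. Pricing is in P if all instances are series-parallel, and it is NP-complete otherwise. Second, we classify pricing for every finite constraint language over every finite domain. The problem is in P, strongly NP-complete, or $\Sigma^p_2$-complete, and we determine which case applies to which language.

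## 1 Introduction

*Stackelberg pricing games* model a seller, the leader, who competes against fixed offers. The leader announces prices for their own items. A buyer, the follower, then solves a combinatorial optimization problem over all items and pays the leader for those of the leader's items that are used. Labbé, Marcotte, and Savard [15] introduced the model for road tolls.

Its complexity has mostly been studied one follower problem at a time. Pricing is NP-hard for shortest paths (Roch et al. [16], Joret [11]), spanning trees (Cardinal et al. [5]), bipartite matchings (Böhnlein et al. [3]), and bipartite vertex covers (Jungnitsch et al. [12]). It is polynomial for bipartite vertex covers if the leader owns vertices on one side only (Briest et al. [4]), and for spanning trees in graphs of bounded treewidth (Cardinal et al. [6]).

**Example.** Consider the *bridge* network on the vertices $s,u,v,t$. The leader owns the edges $su$ and $vt$, which have cost $0$. The edge $uv$ costs $1$, and $sv$ and $ut$ cost $2$ each. The follower buys a shortest $s$-$t$-path.

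Without the leader's edges, the follower pays $5$. If these edges are free, the follower pays $1$. Hence the leader cannot earn more than the difference $4$, which we call the *surplus*. This bound is not attained. A leader who sells both edges can charge only $1$ for each, and a leader who sells one edge can charge $3$. So the leader has to choose between a cheap solution and a profitable one. We call this situation a *conflict*.

**Meta-theorems.** Grüne, Henke, Rotenberg, and Wulf [8] recently gave one $\Sigma^p_2$-completeness proof for more than 50 NP-complete follower problems. They closed by asking for a counterpart for follower problems in P, and left open whether one can exist. The difficulty is that membership in P implies nothing by itself, since both easy and hard pricing problems occur. A meta-theorem for P therefore has to locate the boundary between them.

**Our contribution.** We show that conflicts mark this boundary. Whenever the leader fails to collect the full surplus, two items alone already form a conflict (Theorem 2). In the absence of conflicts, optimal prices are found by a simple ascending procedure. This leads to two main results.

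1. *A dichotomy for abstract problems* (Theorems 3 and 4). Let $\Pi$ be any problem in P that is closed under disjoint unions, and let the follower have an outside option. Then pricing is in P if $\Pi$ has no conflict, and NP-complete otherwise. For minimization problems that can express outside options themselves, the polynomial case consists exactly of the problems whose minimal solutions are the paths of a series-parallel network. One reduction thus covers shortest paths, minimum cuts, assignments, and arborescences. It also covers spanning trees if the follower has a budget.

2. *A trichotomy for constraint problems* (Theorems 6 and 7). Let the follower solve a minimum-cost constraint satisfaction problem over a finite language $\Gamma$ on any finite domain. No outside option is needed here. Pricing is in P if $\Gamma$ has a conservative Pixley polymorphism. Otherwise it is strongly NP-complete if the follower's problem is in P, and $\Sigma^p_2$-complete if the follower's problem is NP-hard.

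The first result gives weak NP-hardness. We show that this cannot be improved in that generality, and that the outside option cannot be dropped.

The surplus bound goes back to [15]. Our ascending procedure is in the spirit of Shapley's greedy construction for convex games [18] and of the one-sided vertex cover algorithm in [4]. The second result uses the classification of the follower's problem by Takhanov [19] and by Kolmogorov and Živný [14], as well as the independent set case of [8]. Its dividing lines are the min-plus analogues of those found by Chen et al. [7] for approximate counting.

**Outline.** Sections 2 and 3 collect known facts, and Section 4 defines the pricing problem. In Section 5, we show that conflicts are the only obstruction to the full surplus. Section 6 proves the first main result. Section 7 treats bipartite independent set as a base case, and Section 8 derives the second main result from it.

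## 2 Preliminaries

For a function $c$ on a set $U$ and $X\subseteq U$, we write $c(X)=\sum_{e\in X}c(e)$. A minimum over the empty set is $\infty$. Numbers are encoded in binary, and a problem is *strongly* NP-hard if it remains hard for polynomially bounded integers.

We use two standard properties of polytopes [17]. A vertex that does not minimize a linear function has a neighbor with a smaller value. Every edge of a rational polytope is the set of minimizers of some integral linear function.

A *transversal* of a set family is a set that meets all its members. We call a family *series-parallel* if its inclusion-minimal members are the $s$-$t$-paths of a two-terminal series-parallel network with distinct items on its edges. The families with no members, or with $\emptyset$ as a member, also count as series-parallel. The following is the classical characterization of read-once functions.

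**Fact 1** (Gurvich; see Karchmer et al. [13]). *A set family is series-parallel if and only if every minimal member meets every minimal transversal in exactly one item.*

## 3 Constraint Framework

A *language* $\Gamma$ is a finite set of relations over a finite domain $D$. An instance of $\mathrm{CSP}(\Gamma)$ consists of a set $V$ of variables and of constraints, each of which applies a relation of $\Gamma$ to a tuple of variables. We identify a solution $X\colon V\to D$ with the set $\{(v,X_v):v\in V\}$. Costs are given on $V\times D$.

An operation $p\colon D^3\to D$ is a *polymorphism* of $\Gamma$ if every relation of $\Gamma$ is closed under applying $p$ coordinatewise. We call $p$

- *conservative* if it always returns one of its arguments,
- a *majority* operation if $p(r,r,s)=p(r,s,r)=p(s,r,r)=r$,
- a *Pixley* operation if $p(r,s,s)=p(r,s,r)=p(s,s,r)=r$.

If $p$ is a Pixley operation, then $p(r,p(r,s,t),t)$ is a majority operation. A relation that is closed under a majority operation contains every tuple all of whose binary projections it contains [1].

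**Definition 1.** A *gadget* is an instance of $\mathrm{CSP}(\Gamma)$ with costs in $\mathbb Q\cup\{\infty\}$ and two distinct variables $x,y$. It *expresses* the function $f$, where $f(r,s)$ is the minimum cost of a solution with $x=r$ and $y=s$.

**Definition 2.** The language $\Gamma$ has a *square at $(a,b)$* if there are an expressible function $f$ and values $a'\neq a$, $b'\ne b$ such that
$$f(a,b)<\infty\qquad\text{and}\qquad f(a,b')+f(a',b)<f(a,b)+f(a',b').\tag{1}$$
The square is a *loop* if $b=a$ and $b'=a'$.

Languages without a loop are called weakly submodular in [7].

**Fact 2** (Takhanov [19], Kolmogorov and Živný [14]; in this form Chen et al. [7]). *If $\Gamma$ has no loop, then it has a conservative majority polymorphism, and a minimum-cost solution of $\mathrm{CSP}(\Gamma)$ can be found in polynomial time.*

## 4 Problem Definition

An *underlying problem* $\Pi$ assigns to each instance $I$ a universe $U(I)$, a family $\mathcal F(I)\subseteq 2^{U(I)}$ of solutions, and a set $O(I)\subseteq U(I)$ of items that the leader is allowed to own. The universe and $O(I)$ are computable in polynomial time, and solutions can be recognized in polynomial time. Unless stated otherwise, $O(I)=U(I)$, as in [8].

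The *admissible* costs are either all nonnegative integer vectors or all integer vectors. In the first case, $\Pi$ is a *minimization problem*. The second case covers profits, which are negative costs. We say that $\Pi$ is *in P* if a cheapest solution can be found in polynomial time for all admissible costs.

An instance of $\text{Pricing-}\Pi$ consists of $I$, admissible costs $c$, and the leader's items $L\subseteq O(I)$. For $T\subseteq L$, let
$$g(T):=\min\{c(X): X\in\mathcal F(I),\ X\cap L=T\}.$$
We assume $g(\emptyset)<\infty$. The leader solves
$$\mathrm{OPT}:=\max_{d\colon L\to\mathbb R_{\ge0}}\ d(T^\star)\quad\text{s.t.}\quad T^\star\in\operatorname*{arg\,min}_{T\subseteq L}\ g(T)+d(T).$$
Ties are thus broken in the leader's favor. The decision version asks whether OPT reaches a given threshold. The *surplus* is $\sigma:=g(\emptyset)-\min_T g(T)$. Since $g(T^\star)+d(T^\star)\le g(\emptyset)$, we have $\mathrm{OPT}\le\sigma$.

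**Outside options.** In $\text{Budget-Pricing-}\Pi$, the follower may also buy nothing, at a given cost $B$. We say that $\Pi$ *has outside options* if every instance $I$ can be turned in polynomial time into an instance with one new item $o$ and solutions $\mathcal F(I)\cup\{\{o\}\}$. In this case, $\text{Budget-Pricing-}\Pi$ is a special case of $\text{Pricing-}\Pi$.

We say that $\Pi$ is *closed under disjoint unions* if any instances $I_1,\dots,I_n$ can be combined in polynomial time into one instance whose solutions are the disjoint unions $X_1\cup\dots\cup X_n$ with $X_k\in\mathcal F(I_k)$. Both operations must keep ownable items ownable.

**Constraint pricing.** For $A\subseteq D$, the problem $\text{Pricing}(\Gamma,A)$ has the underlying problem $\mathrm{CSP}(\Gamma)$, with universe $V\times D$ and ownable items $V\times A$. Adding a constant to all values of one variable changes nothing, so the sign of the costs is irrelevant. We write $\text{Pricing}(\Gamma)$ if $A=D$.

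**Theorem 1.** *Both pricing problems are in $\Sigma^p_2$. If $\Pi$ is in P, they are in NP.*

*Proof.* We argue as in [8]. For a fixed solution $X$, consider the prices that make $X$ optimal and reach the threshold. They form a polyhedron in which every inequality has polynomial size. If this polyhedron is nonempty, it contains a point $d$ of polynomial size [17, Theorem 10.2]. Guess $X$ and $d$. The optimality of $X$ is a coNP statement in general, and it is decidable in polynomial time if $\Pi$ is in P. ∎

The next lemma lets us replace forbidden solutions by expensive ones.

**Lemma 1.** *Let $g'\le g$ be functions on $2^L$ with $g'(T)=g(T)$ whenever $g'(T)\le g'(\emptyset)$. Then $g$ and $g'$ give the same value of OPT.*

*Proof.* Under either function, an optimal response $T$ has value at most $g(\emptyset)=g'(\emptyset)$, because $d\geq0$. Every set on which the two functions differ has a larger value under both. So the optimal responses coincide. ∎

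## 5 Conflicts and the Full Surplus

**Definition 3.** A *conflict* of $\Pi$ is an instance of $\text{Pricing-}\Pi$ with $L=\{i,j\}$ such that
$$g(ij)<\min\{g(i),g(j)\}\qquad\text{and}\qquad g(i)+g(j)<g(\emptyset)+g(ij).\tag{2}$$

Here $g(ij)$ abbreviates $g(\{i,j\})$. In a conflict, selling both items earns at most $g(i)+g(j)-2g(ij)$, and selling only $i$ earns at most $g(\emptyset)-g(i)$. Both amounts are less than the surplus $g(\emptyset)-g(ij)$, and the same holds for selling only $j$.

We now prove a converse. The idea is to raise prices on a cheapest solution until each of its items is about to be dropped. If the follower is still unwilling to drop all of them at once, then the polytope of optimal responses has an edge that trades one item for another. A small perturbation turns this edge into a conflict.

**Theorem 2.** *If $\Pi$ has no conflict, then $\mathrm{OPT}=\sigma$ in every instance of $\text{Pricing-}\Pi$. Optimal prices, with or without a budget, can be computed with polynomially many calls to an algorithm for $\Pi$.*

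*Proof.* Let $S$ be a minimizer of $g$ of smallest cardinality. It can be found by multiplying the costs by $|L|+1$ and adding $1$ on $L$. If $S=\emptyset$, then $\sigma=0$, so assume $S\ne\emptyset$.

Give the items of $L\setminus S$ the price $\sigma+1$. Then no optimal response contains them. Give the items of $S$ the price $1/|S|$. Since $g(T)\ge g(S)+1$ for all $T\subsetneq S$, the set $S$ is an optimal response.

Now process the items $i\in S$ one by one, and raise $d(i)$ as far as possible while $S$ stays optimal. The increase is the difference between the best response avoiding $i$ and the response $S$, so it takes one call. Afterwards, some optimal response avoids $i$. This response stays optimal in later steps, because its value never increases by more than that of $S$.

Let $\mathcal G\subseteq 2^S$ be the family of optimal responses at the end. If $\emptyset\in\mathcal G$, then $d(S)=g(\emptyset)-g(S)=\sigma$, as required. We assume $\emptyset\notin\mathcal G$ and construct a conflict.

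Let $P$ be the convex hull of the incidence vectors of $\mathcal G$. Choose $T\in\mathcal G$ of smallest cardinality, and choose $i\in T$. Some member of $\mathcal G$ avoids $i$, so $T$ does not minimize the $i$-th coordinate over $P$. Hence $T$ has a neighbor $T'$ in $P$ with $i\notin T'$. Since $|T'|\ge|T|$, there is an item $j\in T'\setminus T$.

Choose $w\in\mathbb Z^S$ whose minimizers over $P$ form the edge $TT'$. Consider the costs $c+d+\varepsilon w$ for a small rational $\varepsilon>0$, where $d$ and $w$ are extended by zero. Every cheapest solution now meets $L$ in $T$ or in $T'$, and both cases occur. Let $\gamma$ be the minimum cost. Let $\gamma_{11}$ and $\gamma_{00}$ be the minimum costs of a solution that contains both and neither of $i,j$, respectively. Then
$$\gamma<\gamma_{11}\le\gamma+O(\varepsilon)\qquad\text{and}\qquad\gamma<\gamma_{00}<\infty.$$
The upper bounds hold because $S\in\mathcal G$ and $g(\emptyset)<\infty$.

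Finally, lower the costs of $i$ and $j$ by $\theta:=\gamma_{11}-\gamma+\varepsilon$. Since $\theta=O(\varepsilon)$ and $d$ is strictly positive, the resulting costs are still at least $c$ for small $\varepsilon$. So they are admissible after scaling to integers. If the leader owns only $i$ and $j$, the four values of $g$ are
$$g(ij)=\gamma_{11}-2\theta,\qquad g(i)=g(j)=\gamma-\theta,\qquad g(\emptyset)=\gamma_{00}.$$
They satisfy (2), a contradiction.

With a budget $B$, the revenue is at most $\max\{0,\min\{B,g(\emptyset)\}-g(S)\}$. Scaling down the prices on $S$ keeps $S$ optimal and attains this bound. ∎

**Example.** Suppose that $\mathcal F(I)$ is closed under union and intersection. Then $g(\emptyset)+g(ij)\le g(i)+g(j)$, so there is no conflict. The same holds for bipartite vertex covers if the ownable vertices lie on one side: take unions on that side and intersections on the other, and vice versa. This recovers the polynomial case of [4].

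## 6 A Meta-Theorem for Problems in P

In a conflict, selling both items creates more surplus, while selling one item earns more. An outside option forces the leader to leave a certain amount of surplus to the follower. Deciding which copies of a conflict should provide this amount is a subset sum problem.

**Theorem 3.** *Let $\Pi$ be closed under disjoint unions. If $\Pi$ has a conflict, then $\text{Budget-Pricing-}\Pi$ is NP-hard.*

*Consequently, if $\Pi$ is in P, then $\text{Budget-Pricing-}\Pi$ is in P if $\Pi$ has no conflict, and NP-complete otherwise. If $\Pi$ has outside options, the same statements hold for $\text{Pricing-}\Pi$.*

*Proof.* By Theorems 1 and 2, only the first sentence needs a proof. Fix a conflict and put
$$\Delta:=g(\emptyset)+g(ij)-g(i)-g(j)>0.$$
After doubling the costs, we have $\Delta\ge2$. Raising $c(i)$ decreases $g(j)-g(ij)$, but changes neither $\Delta$ nor $g(i)-g(ij)$. The symmetric statement holds for $c(j)$. So we may assume that both differences equal $1$. With $g_0:=g(\emptyset)$, this means
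$$g(i)=g(j)=g_0-\Delta-1,\qquad g(ij)=g_0-\Delta-2.\tag{3}$$

Let positive integers $a_1,\dots,a_n$ and $t\le a:=\sum_k a_k$ be an instance of Subset Sum. Take the disjoint union of $n$ copies of the conflict, and multiply the costs in copy $k$ by $a_k$. Set
$$B:=ag_0-t\Delta,\qquad R:=a(\Delta+1)-t(\Delta-1)>0.$$
For a minimization problem, (3) gives $g_0\ge\Delta+2$, so $B$ is an admissible cost. We claim that $\mathrm{OPT}\ge R$ if and only if some subset of the $a_k$ sums to $t$.

*"If" direction.* Let $\sum_{k\in J}a_k=t$. For $k\in J$, give both items of copy $k$ the price $a_k$. Buying both is then optimal in this copy, at total cost $a_k(g_0-\Delta)$. For $k\notin J$, give both items the price $(\Delta+1)a_k$. Buying one is then optimal, at total cost $a_kg_0$. Altogether the follower pays exactly $B$, and the leader earns $2t+(a-t)(\Delta+1)=R$.

*"Only if" direction.* Suppose that the leader earns $r\ge R$. Then the follower buys a solution, and it is optimal in every copy. Let $x$ be the sum of the $a_k$ over the copies in which both items are bought. By (3), such a copy earns at most $2a_k$, and any other copy earns at most $(\Delta+1)a_k$. Hence
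$$r\le 2x+(a-x)(\Delta+1)=R+(t-x)(\Delta-1).$$
Also by (3), the fixed cost of the solution is at least $a(g_0-\Delta-1)-x$. Since the follower pays at most $B$,
$$r\le B-a(g_0-\Delta-1)+x=R+(x-t).$$
The two inequalities force $x=t$. ∎

For minimization problems, the criterion has a purely combinatorial form.

**Theorem 4.** *Let $\Pi$ be a minimization problem in P that is closed under disjoint unions and has outside options, and let all items be ownable. If $\mathcal F(I)$ is series-parallel for every instance $I$, then $\text{Pricing-}\Pi$ is in P. Otherwise it is NP-complete.*

*Proof.* Suppose first that a series-parallel instance carries a conflict. By (2), both $g(i)$ and $g(j)$ lie strictly between $g(ij)$ and $g(\emptyset)$. As costs are nonnegative, the values $g(ij)$, $g(i)$, and $g(j)$ are therefore attained by minimal solutions, that is, by paths.

One path contains both $i$ and $j$. So the smallest subnetwork in the series-parallel decomposition that contains both edges is a series composition. The paths attaining $g(i)$ and $g(j)$ both pass through its middle vertex. Exchanging their parts after this vertex gives one path with both items and one with neither. Thus $g(\emptyset)+g(ij)\le g(i)+g(j)$, which contradicts (2).

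Now suppose that $\mathcal F(I)$ is not series-parallel. By Fact 1, there are a minimal solution $X$ and a minimal transversal $Z$ with $|X\cap Z|\ge2$. Let $N:=|U(I)|$, and add an outside option of cost $B:=2N+1$. Give the items of $X$ cost $0$ and all other items of $I$ cost $1$. Let the leader own $Z$. Then $\sigma=B$.

To earn $B$, the leader must sell the only solution of cost $0$, which is $X$, at total price $B$. By the minimality of $Z$, each $i\in X\cap Z$ has a solution that meets $Z$ only in $i$. This solution must not be cheaper than $X$, so $d(i)\ge B-N$. Then $d(X\cap Z)\ge2(B-N)>B$, a contradiction. Hence $\mathrm{OPT}<\sigma$, and $\Pi$ has a conflict by Theorem 2. Theorem 3 completes the proof. ∎

**Corollary 1.** *Pricing is NP-complete for shortest paths, minimum $s$-$t$-cuts, assignments, and arborescences. Budget pricing is NP-complete for spanning trees.*

*Proof.* For paths, series composition gives disjoint unions, and a parallel edge gives an outside option. For inclusion-minimal cuts, the two compositions exchange their roles. The bridge from Section 1 is a conflict for both problems, with $g(ij)=1$, $g(i)=g(j)=2$, and $g(\emptyset)=5$.

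For acyclic digraphs, orient the bridge along $s,u,v,t$ and add an arc $st$ of cost $5$. The resulting hard instances transfer to the next two problems. For assignments, split every inner vertex into two vertices joined by an edge of cost $0$. The perfect matchings then correspond to the $s$-$t$-paths. For arborescences rooted at $s$, add arcs of cost $0$ from $t$ to all inner vertices. The follower then pays exactly for one $s$-$t$-path.

For spanning trees, gluing at a vertex gives disjoint unions. Take the leader's edges $uv$ and $vw$ of cost $0$, a fixed edge $uw$ of cost $1$, and a fixed edge $uv$ of cost $2$. The values of $g$ are $0,1,1,3$, which is a conflict. ∎

**Limits of the theorem.** Consider disjoint unions of blocks in which the follower must choose two out of four items. The costs $0,0,1,2$, with the leader owning the first two items, form a conflict. Without a budget, pricing decomposes into blocks and is in P. So the outside option is needed.

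With a budget, each block offers constantly many choices. Each choice has a fixed cost $c_k$ and allows any revenue between $0$ and some $r_k$. Maximizing $\min\{\sum r_k,\,B-\sum c_k\}$ takes pseudo-polynomial time by dynamic programming over $\sum c_k$. So Theorem 3 cannot be improved to strong NP-hardness unless P = NP.

**Interval scheduling.** Four intervals that intersect as a path $i,u,v,j$ and have profits $3,2,2,3$ satisfy (3) with $\Delta=2$. One long interval of profit $2(a+t)$ provides the outside option. Our reduction therefore shows that interval scheduling pricing with binary profits is NP-hard. However, [8] cites a polynomial-time algorithm for this problem from [3]. Unless P = NP, that result cannot hold in the model used here. We have not determined whether the difference lies in the model or in the argument.

## 7 Bipartite Independent Set Pricing Is APX-hard

For constraint problems, we want strong hardness without an outside option. Our base case is the problem in which the follower buys an independent set of maximum profit in a bipartite graph. Jungnitsch et al. [12] proved the analogous result for vertex covers. There the leader is paid for the complementary set of vertices, so we give a direct proof.

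We reduce from Max-Cut. For each vertex, the leader sells one of two adjacent items and thereby picks a side. For each edge, the leader sells two further items. If both endpoints are on the same side, a competing item becomes available, and one of these two prices drops by $1$.

**Theorem 5.** *Independent set pricing is APX-hard on bipartite graphs with profits in $\{1,3,4,7\}$.*

*Proof.* Max-Cut is APX-hard on cubic graphs [2]. Let $G$ be a cubic graph with $n$ vertices and $m$ edges. We build the following graph.

- For each vertex $x$, take a path $\bar t_x,\,t_x,\,f_x,\,\bar f_x$ with profits $4,7,7,4$.
- For each edge $e=xy$, take vertices $h_e$ and $r_e$ with profits $1$ and $3$. Join $h_e$ to $r_e$, $\bar t_x$, and $\bar t_y$.
- Likewise take $h'_e$ and $r'_e$ with profits $1$ and $3$. Join $h'_e$ to $r'_e$, $\bar f_x$, and $\bar f_y$.

The vertices $t_x,\bar f_x,h_e,r'_e$ form one side of a bipartition. The leader owns all $t_x,f_x,r_e,r'_e$. We call $\{h_e,r_e\}$ and $\{h'_e,r'_e\}$ *pairs*. We claim that
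$$\mathrm{OPT}=3n+5m+\operatorname{maxcut}(G).$$
Since $3n=2m$ and $\operatorname{maxcut}(G)\ge m/2$, the claim proves the theorem.

*Lower bound.* Take a maximum cut, call its sides $t$ and $f$, and let $\mu$ be the number of uncut edges. For $x$ on side $t$, set $d(t_x)=3$ and $d(f_x)=8$, and call $\bar f_x$ the *guard* of $x$. Treat side $f$ symmetrically. Set $d(r_e)=2$ if both ends of $e$ are on side $t$, and $d(r_e)=3$ otherwise. Treat $r'_e$ symmetrically.

Let $X$ consist of all $t_x$ and $f_x$ of price $3$, all guards, and all $r_e$ and $r'_e$. This set is independent and has net profit $8n+\mu$.

No independent set does better. Vertices of price $8$ have negative net profit and can be ignored. Each path then contributes at most $8$, and at most $4$ if its guard is missing. A pair with price $2$ contributes at most $1$. A pair with price $3$ contributes at most $1$, and it does so only if an adjacent guard is missing. Since a guard is adjacent to three pairs, omitting it never pays off. So $X$ is optimal, and the leader earns $3n+6m-\mu=3n+5m+\operatorname{maxcut}(G)$.

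*Upper bound.* Let $X$ be an optimal response to any prices. If $t_x\notin X$, then $\bar t_x\in X$, because adding $\bar t_x$ and removing its at most three neighbors $h_e$ would otherwise gain profit. If $t_x\in X$, the same exchange, with $t_x$ removed as well, shows that
$$d(t_x)\le 3+|\{e\ni x:h_e\in X\}|.$$
We charge $3$ to the vertex $x$ and $1$ to each of these pairs. We also charge the price of each $r_e\in X$ to its pair, and we treat $f_x$ and $r'_e$ symmetrically.

Consider the pair of an edge $e=xy$. If $h_e\in X$, then $t_x,t_y\in X$ and $r_e\notin X$, so the pair is charged $2$. If $r_e\in X$, then $d(r_e)\le3$, since $r_e$ could be dropped. If moreover $t_x,t_y\in X$, then $r_e$ could be replaced by $h_e$, so $d(r_e)\le2$. Thus every pair is charged at most $3$, and at most $2$ if $t_x,t_y\in X$. The same holds for $\{h'_e,r'_e\}$ with $f_x,f_y$.

Put $x$ on side $t$ if $t_x\in X$, and on side $f$ if $f_x\in X$. Suppose that this places $n'$ vertices and leaves $\mu'$ edges among them uncut. The revenue is then at most $3n'+6m-\mu'$. Placing the remaining vertices arbitrarily gives a cut with $\mu\le\mu'+3(n-n')$ uncut edges. Hence the revenue is at most $3n+6m-\mu\le3n+5m+\operatorname{maxcut}(G)$. ∎

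## 8 Proof of the Trichotomy

We first show that every square can simulate an edge of an independent set instance.

**Lemma 2.** *Suppose that $f$ satisfies (1). Then $\Gamma$ expresses the function that is $1$ at $(a,b)$, is $0$ on the rest of $\{a,a'\}\times\{b,b'\}$, and is $\infty$ elsewhere.*

*Proof.* Restrict $x$ to $\{a,a'\}$ and $y$ to $\{b,b'\}$ by infinite costs. Let $\xi$ and $\eta$ be the indicators of $x=a$ and $y=b$. Changing the costs of $x$ and $y$ adds any affine function of $\xi$ and $\eta$. If $f(a',b')<\infty$, then $f$ is an affine function plus $\lambda\xi\eta$, and $\lambda>0$ by (1). Cancelling the affine part and scaling gives $\xi\eta$.

If $f(a',b')=\infty$, cancel the three finite values. This leaves the hard constraint $\xi\lor\eta$. Take two new variables with indicators $\xi_1$ and $\eta_1$, and impose
$$\xi\lor\eta_1,\qquad \xi_1\lor\eta_1,\qquad \xi_1\lor\eta$$
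with cost $\xi_1+\eta_1$. The minimum cost is $1+(1-\xi)(1-\eta)$, which is an affine function plus $\xi\eta$. ∎

**Theorem 6.** *Let $\Gamma$ be a language over $D$, and let $A\subseteq D$.*

1. *If $\Gamma$ has no square at any $(a,b)\in A^2$, then $\text{Pricing}(\Gamma,A)$ has no conflict.*
2. *If $\Gamma$ has such a square, then $\text{Pricing}(\Gamma,A)$ is strongly NP-hard and APX-hard.*
3. *If such a square is a loop, then $\text{Pricing}(\Gamma,A)$ is $\Sigma^p_2$-complete.*

*In particular, whenever the follower's problem is in P, the problem $\text{Pricing}(\Gamma,A)$ is in P or strongly NP-complete.*

*Proof.* For the first statement, consider a conflict between $i=(x,a)$ and $j=(y,b)$. Some solution contains both items, so $x\ne y$. Let $f$ be the function that this instance expresses on $x,y$. Choose $b'\ne b$ with $f(a,b')=g(i)$ and $a'\ne a$ with $f(a',b)=g(j)$. Since $f(a,b)=g(ij)$ and $f(a',b')\ge g(\emptyset)$, condition (2) implies (1).

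For the second statement, take an instance of bipartite independent set pricing with profits $p$. Introduce a variable for each vertex $v$.

- On the left side, restrict it to $\{a,a'\}$, with costs $-p(v)$ and $0$.
- On the right side, restrict it to $\{b,b'\}$, with costs $-p(v)$ and $0$.

The value $a$ or $b$ means that $v$ is chosen. The leader owns this item exactly if the leader owns $v$. For each edge, add a copy of the gadget from Lemma 2, with its costs multiplied by $N:=1+\sum_vp(v)$.

After minimizing over the inner variables of the gadgets, a vertex set $Y$ has cost
$$-p(Y)+N\cdot(\text{number of edges inside }Y).$$
Independent sets keep their cost. All other sets have positive cost, so they are worse than the empty set. By Lemma 1, OPT is unchanged.

Now shift and scale the finite costs to nonnegative integers, and replace $\infty$ by a number larger than their sum. By Lemma 1 again, OPT is only scaled. The gadget is fixed, so the costs are polynomially bounded if $p$ is. The second statement now follows from Theorem 5.

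For a loop, the two sides use the same values, so the construction works for every graph. Independent set pricing with nonnegative prices is $\Sigma^p_2$-hard by the main theorem of [8] and its corollary on restricted prices. This proves the third statement. The last sentence follows from Theorems 1 and 2. ∎

It remains to describe the languages without squares.

**Lemma 3.** *The language $\Gamma$ has no square if and only if it has a conservative Pixley polymorphism.*

*Proof.* *"If" direction.* Let $p$ be such a polymorphism. Consider a gadget for which $f(a,b')$, $f(a',b)$, and $f(a,b)$ are finite. Let $X$, $Y$, and $Z$ be solutions that attain these values, in this order. The set $R$ of solutions of finite cost is closed under $p$. Write $R_{uv}$ for its projection to the variables $u,v$.

Call $u$ and $v$ *tied* if $(X_u,Y_v)\notin R_{uv}$. This relation is symmetric, because $p$ maps $(X_u,X_v),(Y_u,X_v),(Y_u,Y_v)$ to $(X_u,Y_v)$. Let $C$ be the set of variables connected to $x$ by a chain of ties. We claim that $y\notin C$.

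Let $W:=p(X,Z,Y)\in R$. Then $W_x=p(a,a,a')=Y_x$, whereas $W_y=p(b',b,b)\ne Y_y$. So it suffices to show that $W_u=Y_u$ implies $W_v=Y_v$ whenever $u$ and $v$ are tied.

Since $(Y_u,W_v)\in R_{uv}$, we have $W_v\ne X_v$. If also $W_v\ne Y_v$, then $W_v=Z_v$, because $p$ is conservative. Thus $(Y_u,Z_v)\in R_{uv}$. Applying $p$ twice in $R_{uv}$ gives
$$\begin{aligned}(X_u,X_v),\ (Y_u,Z_v),\ (Y_u,Y_v)&\ \mapsto\ (X_u,Z_v),\\ (X_u,Z_v),\ (Y_u,Z_v),\ (Y_u,Y_v)&\ \mapsto\ (X_u,Y_v).\end{aligned}$$
This contradicts the tie and proves the claim.

Now exchange $X$ and $Y$ on $C$. No tie leaves $C$, so all binary projections of the two new assignments lie in those of $R$. As $R$ is closed under a majority operation, both assignments belong to $R$. They take the values $(a',b')$ and $(a,b)$ on $x,y$, and their total cost is that of $X$ and $Y$. So (1) fails.

*"Only if" direction.* If $\Gamma$ has no square, it has no loop. By Fact 2, it has a conservative majority polymorphism.

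Consider the instance with variable set $D^3$ whose constraints state that the assignment is a polymorphism. Restrict each variable $(r,s,t)$ to $\{r,s,t\}$ by infinite costs, and let all other costs be $0$. Its solutions of finite cost are the conservative polymorphisms. They form a relation $R$ that is closed under the majority operation.

The Pixley identities prescribe a value $\pi(\tau)$ for each triple $\tau$ with at most two distinct entries. We need a member of $R$ that takes all these values. By the majority property, it suffices to check any two such triples $\tau,\tau'$.

The projection $R_{\tau\tau'}$ has at most two values in each coordinate. It does not have exactly three elements, since it would then give a square. Hence it is a product set or a bijection between two sets of size two. It contains $(\tau_k,\tau'_k)$ for $k=1,2,3$, because the coordinate projections are conservative polymorphisms.

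A product set therefore contains $(\pi(\tau),\pi(\tau'))$. A bijection maps $\tau$ to $\tau'$ entrywise, and hence it maps $\pi(\tau)$ to $\pi(\tau')$. ∎

We can now state the second main result.

**Theorem 7.** *Let $\Gamma$ be any finite language over any finite domain.*

1. *If $\Gamma$ has a conservative Pixley polymorphism, then the leader always obtains the full surplus, and $\text{Pricing}(\Gamma)$ is in P.*
2. *If $\Gamma$ has no such polymorphism and no loop, then the follower's problem is in P, and $\text{Pricing}(\Gamma)$ is strongly NP-complete and APX-hard.*
3. *If $\Gamma$ has a loop, then the follower's problem is NP-hard, and $\text{Pricing}(\Gamma)$ is $\Sigma^p_2$-complete.*

*Proof.* In the first case, $\Gamma$ has no square by Lemma 3. So there is no conflict by Theorem 6, and the follower's problem is in P by Fact 2. Theorem 2 applies.

In the second case, $\Gamma$ has a square by Lemma 3, and the follower's problem is in P by Fact 2. Theorems 1 and 6 apply.

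In the third case, Theorem 6 applies. Its construction also encodes maximum independent set as the follower's problem. ∎

The hardness statements of Theorems 3 and 5 use $d\ge0$ nowhere in their upper bounds on the revenue, so they also hold for arbitrary real prices. The same is true for Theorems 6 and 7. Indeed, in the setting of Lemma 1, a response with positive revenue under $g'$ satisfies $g'(T)<g'(\emptyset)$ and is therefore also optimal under $g$. Moreover, the reduction in [8] is sound for real prices.

**Examples.** Assume P ≠ NP. Known classifications of the follower's problem then make Theorem 7 explicit.

*Boolean languages.* By [10], the follower's problem is polynomial exactly if all relations are definable by constants, equalities, and disequalities, or all are definable by constants and implications. In the first case, pricing is in P. For all other languages of the second kind, some binary projection is an implication, so pricing is NP-complete. Every remaining language gives a $\Sigma^p_2$-complete problem.

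*Graph homomorphisms.* Let $\Gamma$ consist of the edge relation of an undirected graph $H$, where loops are allowed. Suppose that every component of $H$ is a reflexive clique or a complete bipartite graph. Then the solutions of a connected instance form a union of product sets that are disjoint in each coordinate. So there is no square, and pricing is in P.

For every other $H$, the edge relation itself gives a square. By [9], pricing is then NP-complete if every component is a reflexive proper interval graph or an irreflexive proper interval bigraph. It is $\Sigma^p_2$-complete otherwise.

## 9 Conclusion

We showed that the NP-completeness of pricing can be proved in a unified way for follower problems in P, as asked by Grüne et al. [8], and we obtained exact criteria in two general settings. In both, the polynomial cases are those in which the leader always obtains the full surplus, and a single conflict between two items makes pricing hard. For constraint problems, this yields a complete classification into P, NP-complete, and $\Sigma^p_2$-complete problems.

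Two questions remain. Spanning trees without a budget belong to neither setting. There, conflicts alone cannot decide the complexity, since the problem is polynomial for bounded treewidth [6]. It would be interesting to find the right criterion for classes of matroids. Also, if the follower's problem is NP-hard and $A\ne D$, Theorem 6 gives only a sufficient condition for $\Sigma^p_2$-completeness, and we do not know whether it is necessary.
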